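\documentclass[12pt,fleqn,leqno]{article}
\usepackage{amsmath,amssymb}
\allowdisplaybreaks
\numberwithin{equation}{section}

\def\EE{\mathsf E}
\def\PP{\mathsf P}
\def\cF{{\cal F}}
\def\cA{{\cal A}}
\def\R{\mathbb R}
\def\eps{\varepsilon}

\begin{document}

\title{\bf Quickest Detection of Multiple Brownian Drifts: \\ An Elementary Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\par \leftskip=2cm \rightskip=2cm \footnotesize

Suppose that a Brownian particle is observed in $n$ dimensions, and that at a hidden exponential time an unknown group of its coordinates acquires a known drift. Ernst, Mei and Peskir showed that the alarm should be raised when a vector of posterior ratios reaches a convex surface, and that this surface is the only solution of a nonlinear Fredholm integral equation. Their proof rests on H\"ormander's theorem, smooth fit, and local time on surfaces. We give a short self-contained proof which uses none of these tools and never differentiates the value function. Dynamic programming bounds the difference quotients of the value function along the semigroup and identifies their limit away from the stopping boundary. The boundary itself has probability zero, because all the posterior ratios increase with one and the same Gaussian variable. The proof covers groups of exactly $k$ coordinates and groups of arbitrary sizes alike.

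\par}

\section{Introduction}

Suppose that we watch a Brownian particle in $n$ dimensions. At a hidden time $\theta$ an unknown group of $k$ coordinates starts to drift at a known rate $\mu$, and we wish to raise an alarm as close to $\theta$ as we can. Following Shiryaev \cite{Sh}, one gives $\theta$ an exponential prior and adds a multiple of the mean delay to the probability of a false alarm. This leads to an optimal stopping problem for a diffusion $\varPhi$ of dimension $N=\binom{n}{k}$. Since only $n$ Brownian motions drive $\varPhi$, it is degenerate when $1<k<n-1$.

The case $k=1$ was solved by Ernst and Peskir \cite{EP}, and the general case by Ernst, Mei and Peskir \cite{EMP}. The main result of the latter paper \cite[Theorem 10]{EMP} expresses the value function $\hat V$ as an integral over the continuation set $C$, and singles out the boundary of $C$ as the only solution of the resulting integral equation. The proof given there first verifies two H\"ormander conditions, which make $\hat V$ smooth in $C$ and $\varPhi$ strong Feller. It then shows that the boundary is probabilistically regular and obtains $\hat V\in C^1$ from \cite{DePe}. Finally, it applies the change-of-variable formula of \cite{Pe-2} on approximating surfaces and estimates the local times that appear. For uniqueness the reader is referred to the method of \cite{DuPe} and \cite{Pe-1}.

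Other routes to such representations are known. The It\^o formula of Cai and De Angelis \cite{CD} removes the local times, but it still requires $C^1$ regularity everywhere and $C^2$ regularity in $C$, together with a boundary of probability zero. Christensen, Crocce, Mordecki and Salminen \cite{CCMS} prove general verification and uniqueness theorems, leaving the representation to be established in each problem. For American options, representations have been derived from reflected backward equations \cite{KR} and from the Doob--Meyer decomposition combined with Tanaka's formula \cite{LT}.

Our aim is to prove the theorem of \cite{EMP} in full, uniqueness included, with continuity as the only regularity of $\hat V$. Let $Q_t$ be the discounted semigroup of $\varPhi$ and let $L$ be the running cost. The proof rests on two observations.
\begin{itemize}
\item[(i)] The quotients $(\hat V-Q_h\hat V)/h$ obey a bound that is uniform in $h$, and they converge to $L\,1_C$ off the boundary of $C$ as $h\downarrow0$ (Proposition 4).
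\item[(ii)] Adding a suitable linear function to the observed path raises every coordinate of $\varPhi_t$. As the stopping set is monotone, $\varPhi_t$ lies on its boundary with probability zero (Proposition 3).
\end{itemize}
The representation then follows by dominated convergence. It yields in turn the finiteness of the boundary, the optimality of the first entry time, and uniqueness (Theorem 7). We use only textbook stochastic calculus and quote no theorem on optimal stopping or on differential equations. The smoothness results and the free-boundary problem of \cite[Sections 5 and 7]{EMP} are bypassed and are not reproved here.

Several ingredients are borrowed. The change of measure, the concavity and monotonicity of $\hat V$, and the comparison with a one-dimensional problem come from \cite{EP} and \cite{EMP}. The quotients in (i) are Meyer's approximate Laplacians \cite{Me}. The bound on them is an inequality of Lewy--Stampacchia type \cite{LS}, and counterparts for Snell envelopes appear in \cite{Ja} and \cite{JN}. The conditioning in (ii) is the simplest case of the stratification method \cite{DLS}. The uniqueness argument is a shortened form of Peskir's \cite{Pe-1} (see also \cite{DuPe} and \cite[Section 2]{CCMS}), and its small-time estimate mirrors the one in \cite[Proposition 7]{EMP}. What we add is that (i) and (ii) together replace all of the regularity theory in this problem.

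\section{Formulation of the problem}

This section recalls the model of \cite{EMP} and fixes the notation.

\medskip

1.\ Let $\lambda>0$, $c>0$, $\mu\ne0$ and $1\le k\le n$. List as $m_1,\ldots,m_N$ the vectors in $\R^n$ having $k$ entries equal to $\mu$ and all other entries zero. The observed process is
\begin{equation} \label{2.1}
X_t=m_\beta\,(t-\theta)^+ + B_t
\end{equation}
where $B$ is a standard Brownian motion in $\R^n$ and $B,\theta,\beta$ are independent under $\PP_{\!\pi}$ for $\pi\in[0,1]$. The priors are $\PP_{\!\pi}(\theta=0)=\pi$, $\PP_{\!\pi}(\theta>t)=(1-\pi)e^{-\lambda t}$ for $t\ge0$, and $\PP_{\!\pi}(\beta=i)=p_i$ for $1\le i\le N$. We write $p=(p_1,\ldots,p_N)$. Some of the $p_i$ may vanish. Since the boundary will be written as a graph in the last coordinate, the labels are chosen so that $p_N>0$.

The only property of the drifts that the proof needs is that
\begin{equation} \label{2.2}
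m_i\cdot v>0\quad(1\le i\le N)\quad\text{for some unit vector } v\in\R^n .
\end{equation}
Here one can take $v=\text{sign}(\mu)\,(1,\ldots,1)/\sqrt n$.

\medskip

2.\ The detection problem is
\begin{equation} \label{2.3}
V(\pi)=\inf_\tau\big[\PP_{\!\pi}(\tau<\theta)+c\,\EE_\pi(\tau-\theta)^+\big].
\end{equation}
Throughout, $\tau$ denotes a stopping time of the natural filtration $(\cF_t)_{t\ge0}$ of $X$. We regard it as a functional of the path of $X$ with values in $[0,\infty]$.

\medskip

3.\ Put $S=[0,\infty)^N$. For $\varphi\in S$ define $\varPhi=(\varPhi^1,\ldots,\varPhi^N)$ by
\begin{equation} \label{2.4}
\varPhi_t^i=e^{\lambda t}\Big(\varphi_i\,Z_t^i+\lambda\int_0^t e^{-\lambda s}\,\frac{Z_t^i}{Z_s^i}\,ds\Big)
\quad\text{where}\quad Z_t^i=e^{\,m_i\cdot X_t-|m_i|^2t/2}.
\end{equation}
Inequalities between vectors are read coordinatewise, and `increasing' and `decreasing' are meant in the weak sense. Interiors and boundaries are taken relative to $S$.

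\section{Measure change}

In this section we restate \eqref{2.3} under Wiener measure and collect the facts about $\varPhi$ that are used later.

\medskip

1.\ Let $X$ be a standard Brownian motion under $\PP$. The subscript in $\PP_{\!\varphi}$ and $\EE_\varphi$ only records the initial point in \eqref{2.4}. Set
\begin{equation} \label{3.1}
L(\varphi)=p\cdot\varphi-\frac{\lambda}{c}\,,\qquad
R_t=\int_0^t e^{-\lambda s}L(\varPhi_s)\,ds\,,\qquad
J_\tau(\varphi)=\EE_\varphi R_\tau\,.
\end{equation}
Since $L\ge-\lambda/c$, the cost $J_\tau$ is well defined in $[-1/c,\infty]$. The problem to be solved is
\begin{equation} \label{3.2}
\hat V(\varphi)=\inf_\tau J_\tau(\varphi)\qquad(\varphi\in S).
\end{equation}
The minimiser found below is a finite stopping time of $\varPhi$. Restricting the infimum to such times therefore changes nothing, and \eqref{3.2} is the problem (3.4) of \cite{EMP}.

\medskip

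\textbf{Proposition 1.} \emph{Let $\pi\in[0,1)$ and $\varphi_i=\pi/(1-\pi)$ for all $i$. For every $\tau$ we have}
\begin{equation} \label{3.3}
\PP_{\!\pi}(\tau<\theta)+c\,\EE_\pi(\tau-\theta)^+=(1-\pi)\big[1+c\,J_\tau(\varphi)\big].
\end{equation}

\textbf{Proof.} By Girsanov's theorem, given $\theta=s$ and $\beta=i$, the law of $X$ on $\cF_t$ has density $Z_t^i/Z_{s\wedge t}^i$ with respect to $\PP$. Averaging over $s$ and $i$ and using \eqref{2.4} gives
\begin{align*}
&\PP_{\!\pi}(\tau<\theta)=(1-\pi)\int_0^\infty\lambda e^{-\lambda s}\,\PP(\tau<s)\,ds
=(1-\pi)\Big[1-\lambda\,\EE\int_0^\tau e^{-\lambda t}\,dt\Big],\\
&\PP_{\!\pi}(\theta\le t<\tau)=(1-\pi)\,\EE_\varphi\big[e^{-\lambda t}\,p\cdot\varPhi_t\;I(t<\tau)\big].
\end{align*}
The integral of the second line over $t\ge0$ is $\EE_\pi(\tau-\theta)^+$, and \eqref{3.3} follows. \hfill$\square$

\medskip

2.\ Formula \eqref{2.4} has the \emph{flow property}: the process $(\varPhi_{h+t})_{t\ge0}$ is given by the same formula, with $\varPhi_h$ in place of $\varphi$ and $X'_t=X_{h+t}-X_h$ in place of $X_t$. Under $\PP$ the process $X'$ is a Brownian motion independent of $\cF_h$, also when $h$ is a finite stopping time. Hence $\varPhi$ is a continuous strong Markov process, and the operators $Q_tf(\varphi)=e^{-\lambda t}\,\EE_\varphi f(\varPhi_t)$ form a semigroup. From $\EE(Z_t^i/Z_s^i)=1$ we get
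\begin{equation} \label{3.4}
Q_tL(\varphi)=1+p\cdot\varphi-e^{-\lambda t}(1+\lambda/c).
\end{equation}

By It\^o's formula $d\varPhi_t^i=\lambda(1+\varPhi_t^i)\,dt+\varPhi_t^i\,m_i\cdot dX_t$. For fixed $\varphi$ and $t\downarrow0$ it follows that
\begin{align}
\label{3.5} &\EE_\varphi|\varPhi_t-\varphi|^4=O(t^2),\\
\label{3.6} &\EE_\varphi\big|\varPhi_t^i-\varphi_i-\varphi_i\,m_i\cdot X_t\big|^2=O(t^2).
\end{align}
The first is the usual moment bound for equations with Lipschitz coefficients \cite[Section 5.3]{KS}. The second follows from the first and It\^o's isometry, because the variable in \eqref{3.6} equals $\int_0^t\lambda(1+\varPhi_s^i)\,ds+\int_0^t(\varPhi_s^i-\varphi_i)\,m_i\cdot dX_s$.

\section{Properties of the stopping set}

In this section we show that the stopping set is monotone, and deduce that $\varPhi_t$ almost surely avoids its boundary.

\medskip

1.\ Since $J_0=0$ we have $-1/c\le\hat V\le0$. The continuation set and the stopping set are
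\begin{equation} \label{4.1}
C=\{\,\varphi\in S\mid\hat V(\varphi)<0\,\}\quad\text{and}\quad D=\{\,\varphi\in S\mid\hat V(\varphi)=0\,\}.
\end{equation}

\textbf{Proposition 2.} \emph{The function $\hat V$ is concave, increasing and continuous on $S$. The set $D$ is closed and convex, it contains every $\psi\ge\varphi$ as soon as it contains $\varphi$, and $L\ge0$ on $D$.}

\medskip

\textbf{Proof.} Monotone convergence, applied to each of the two terms of $L$, gives $J_{\tau\wedge T}\to J_\tau$ as $T\to\infty$. Hence bounded stopping times suffice in \eqref{3.2}. For bounded $\tau$ the function $J_\tau$ is finite, affine and increasing by \eqref{2.4} and \eqref{3.4}. Thus $\hat V$ is concave, increasing and upper semicontinuous.

Any finite function $f$ on an orthant with these three properties is continuous. Indeed, if $\psi\to\varphi$ and $\eps\in(0,1)$, then eventually $\psi\ge(1-\eps)\varphi$, so that
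\begin{equation} \label{4.2}
f(\psi)\ge f\big((1-\eps)\varphi\big)\ge(1-\eps)f(\varphi)+\eps f(0).
\end{equation}
Letting $\eps\downarrow0$ shows that $f$ is lower semicontinuous too.

The first three claims about $D=\{\hat V\ge0\}$ are now immediate. If $\varphi\in D$ then $0\le J_h(\varphi)/h=h^{-1}\int_0^hQ_tL(\varphi)\,dt$, and the right-hand side tends to $L(\varphi)$ as $h\downarrow0$. \hfill$\square$

\medskip

2.\ The next fact takes the place of hypoellipticity. Note that the common boundary of $C$ and $D$ is $\partial C=D\setminus\text{int}\,D$.

\medskip

\textbf{Proposition 3.} \emph{We have $\PP_{\!\varphi}(\varPhi_t\in\partial C)=0$ for all $\varphi\in S$ and $t>0$.}

\medskip

\textbf{Proof.} With $v$ from \eqref{2.2} put $\xi=v\cdot X_t/t$ and $Y_s=X_s-s\,\xi\,v$ for $s\in[0,t]$. These variables are centred and jointly Gaussian with $\EE(\xi\,Y_s)=(s/t)v-(s/t)v=0$. Hence $\xi$ is independent of the process $Y$. For $0\le s<t$ we have
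\begin{equation} \label{4.3}
Z_t^i/Z_s^i=e^{(t-s)(m_i\cdot v)\,\xi}\;e^{\,m_i\cdot(Y_t-Y_s)-|m_i|^2(t-s)/2}.
\end{equation}
Fix the path of $Y$. By \eqref{2.2}, \eqref{2.4} and \eqref{4.3}, every coordinate of $\varPhi_t$ is a strictly increasing function of $\xi$. So if $\varPhi_t\in D$ for one value of $\xi$, then $\varPhi_t\in\text{int}\,D$ for all larger values by Proposition 2. Thus $\varPhi_t\in\partial C$ for at most one value of $\xi$. As the law of $\xi$ has no atoms, Fubini's theorem gives the claim. \hfill$\square$

\section{Integral representation}

In this section we express $\hat V$ as the expected discounted cost accumulated in $C$ over all time.

\medskip

1.\ We begin with the difference quotients $g_h=(\hat V-Q_h\hat V)/h$ for $h>0$.

\medskip

\textbf{Proposition 4.} \emph{We have}
\begin{align}
\label{5.1} &-\lambda/c\le g_h(\varphi)\le1+p\cdot\varphi &&(\varphi\in S,\ h>0),\\
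\label{5.2} &\lim_{h\downarrow0}g_h(\varphi)=L(\varphi)\,I(\varphi\in C) &&(\varphi\in S\setminus\partial C).
\end{align}

\textbf{Proof.} (i) \emph{Upper bound}. The functions $J_\tau$ with $\tau$ bounded lie in the finite-dimensional space of affine functions, so they have a countable dense subfamily $(J_{\tau_j})_{j\ge1}$. Then $\hat V=\inf_jJ_{\tau_j}$. Given $\eps>0$, let $\nu$ be the first $j$ with $J_{\tau_j}(\varPhi_h)<\hat V(\varPhi_h)+\eps$. By the flow property the stopping time $h+\tau_\nu(X')$ costs at most $\EE_\varphi R_h+Q_h\hat V(\varphi)+\eps$. Letting $\eps\downarrow0$ we obtain
\begin{equation} \label{5.3}
g_h(\varphi)\le\frac1h\,\EE_\varphi R_h=\frac1h\int_0^hQ_tL(\varphi)\,dt.
\end{equation}
By \eqref{3.4} this gives the upper bound in \eqref{5.1}, and also $\limsup_{h\downarrow0}g_h\le L$.

\smallskip

(ii) \emph{Lower bound}. Put $W_h=-e^{-\lambda h}\,\hat V(\varPhi_h)$, so that $0\le W_h\le1/c$ and $\EE_\varphi W_h=-Q_h\hat V(\varphi)$. Let $\tau$ be bounded and fix the path of $X$ on $[0,h]$. If $\tau>h$ for this path, then $\tau-h$ is a stopping time of $X'$, so the conditional expected cost after time $h$ is at least $-W_h$. If $\tau\le h$, then $R_\tau\ge-\lambda h/c$. Therefore
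\[
J_\tau(\varphi)+\EE_\varphi W_h\ge\EE_\varphi\big[R_h\,I(\tau>h)+(W_h-\lambda h/c)\,I(\tau\le h)\big].
\]
Bounding the integrand below by the smaller of its two possible values, and taking the infimum over $\tau$, we get
\begin{equation} \label{5.4}
g_h(\varphi)\ge\EE_\varphi\min\Big(\frac{R_h}{h}\,,\ \frac{W_h}{h}-\frac{\lambda}{c}\Big).
\end{equation}
Both terms in the minimum are at least $-\lambda/c$, which completes \eqref{5.1}.

\smallskip

(iii) \emph{Limit}. Let $\varphi\in C$. Along every path $R_h/h\to L(\varphi)$ and $W_h\to-\hat V(\varphi)>0$, so the minimum in \eqref{5.4} tends to $L(\varphi)$. Fatou's lemma and (i) give $g_h(\varphi)\to L(\varphi)$. If instead $\varphi\in\text{int}\,D$, choose $r>0$ such that $\hat V(\psi)=0$ whenever $|\psi-\varphi|<r$. Then
\[
0\le g_h(\varphi)=\frac1h\,\EE_\varphi W_h\le\frac{1}{ch}\,\PP_{\!\varphi}\big(|\varPhi_t-\varphi|\ge r\big)\Big|_{t=h}=O(h)
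\]
by Markov's inequality and \eqref{3.5}. \hfill$\square$

\medskip

2.\ For a Borel set $A\subseteq S$ define
\begin{equation} \label{5.5}
U_A(\varphi)=\EE_\varphi\int_0^\infty e^{-\lambda t}L(\varPhi_t)\,I(\varPhi_t\in A)\,dt\ \in\ [-1/c,\infty].
\end{equation}
For any stopping time $\sigma$ the strong Markov property gives
\begin{equation} \label{5.6}
U_A(\varphi)=\EE_\varphi\int_0^\sigma e^{-\lambda t}L(\varPhi_t)\,I(\varPhi_t\in A)\,dt
+\EE_\varphi\big[e^{-\lambda\sigma}U_A(\varPhi_\sigma)\,I(\sigma<\infty)\big].
\end{equation}
No integrability assumption is needed here, since all terms are bounded below.

\medskip

\textbf{Proposition 5.} \emph{We have $\hat V=U_C$ on $S$.}

\medskip

\textbf{Proof.} Fix $\varphi\in S$ and $T>0$. By the semigroup property
\begin{equation} \label{5.7}
\EE_\varphi\int_0^Te^{-\lambda t}g_h(\varPhi_t)\,dt
=\frac1h\int_0^hQ_t\hat V(\varphi)\,dt-\frac1h\int_T^{T+h}Q_t\hat V(\varphi)\,dt.
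\end{equation}
Let $h\downarrow0$. On the right, $t\mapsto Q_t\hat V(\varphi)$ is continuous because $\hat V$ is bounded and continuous. On the left, $g_h(\varPhi_t)\to L(\varPhi_t)\,I(\varPhi_t\in C)$ almost everywhere for $dt\otimes d\PP$, by \eqref{5.2} and Proposition 3. The convergence is dominated in view of \eqref{5.1} and \eqref{3.4}. Hence
\begin{equation} \label{5.8}
\EE_\varphi\int_0^Te^{-\lambda t}L(\varPhi_t)\,I(\varPhi_t\in C)\,dt=\hat V(\varphi)-Q_T\hat V(\varphi).
\end{equation}
Now let $T\to\infty$, using $|Q_T\hat V|\le e^{-\lambda T}/c$ and monotone convergence for each of the two terms of $L$. \hfill$\square$

\section{Nonlinear integral equations}

In this section we deduce the main theorem from Proposition 5 and return to the detection problem.

\medskip

1.\ Write the points of $S$ as $(x,y)$ with $x\in[0,\infty)^{N-1}$ and $y\ge0$. The \emph{optimal stopping boundary} is
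\begin{equation} \label{6.1}
b(x)=\inf\,\{\,y\ge0\mid(x,y)\in D\,\}.
\end{equation}
Let $\cA$ be the class of continuous decreasing functions $a:[0,\infty)^{N-1}\to[0,\infty)$ such that $L(x,a(x))\ge0$ for all $x$. Members of $\cA$ need not be convex. For $a\in\cA$ put
\begin{equation} \label{6.2}
C_a=\{\,(x,y)\in S\mid y<a(x)\,\}\,,\qquad
K_a(t;\varphi)=\EE_\varphi\big[L(\varPhi_t)\,I(\varPhi_t\in C_a)\big].
\end{equation}
By Fubini's theorem $\int_0^\infty e^{-\lambda t}K_a(t;\varphi)\,dt=U_{C_a}(\varphi)$.

\medskip

\textbf{Proposition 6.} \emph{The function $b$ is finite and convex, it belongs to $\cA$, and $C=C_b$.}

\medskip

\textbf{Proof.} Replace $p$ by $(0,\ldots,0,1)$ and $c$ by $p_Nc$, and denote the resulting running cost and value function by $L^0$ and $\hat V^0$. Both depend on $y$ only. Since $L\ge p_NL^0$ we have $\hat V\ge p_N\hat V^0$. If $\hat V^0$ had no zero, then Proposition 5 and \eqref{3.4} would give $\hat V^0=\int_0^\infty Q_tL^0\,dt=\infty$, which is absurd. So $\hat V^0$ vanishes at some level $y_*$, and $b\le y_*$.

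By Proposition 2 the set $D$ is the epigraph of $b$, and $b$ is convex, decreasing and lower semicontinuous with $L(x,b(x))\ge0$. The argument \eqref{4.2} with $f=-b$ shows that $b$ is continuous. \hfill$\square$

\medskip

2.\ The following is Theorem 10 of \cite{EMP}.

\medskip

\textbf{Theorem 7 (Existence and uniqueness).} \emph{The boundary $b$ is the one and only function $a\in\cA$ that satisfies
\begin{equation} \label{6.3}
\int_0^\infty e^{-\lambda t}K_a\big(t;x,a(x)\big)\,dt=0\qquad\text{for all } x\in[0,\infty)^{N-1}.
\end{equation}
For every $\varphi\in S$ we have
\begin{equation} \label{6.4}
\hat V(\varphi)=\int_0^\infty e^{-\lambda t}K_b(t;\varphi)\,dt,
\end{equation}
and the infimum in \eqref{3.2} is attained at the almost surely finite stopping time}
\begin{equation} \label{6.5}
\tau_b=\inf\,\{\,t\ge0\mid\varPhi_t^N\ge b(\varPhi_t^1,\ldots,\varPhi_t^{N-1})\,\}.
\end{equation}

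\textbf{Proof.} (i) \emph{Existence}. Propositions 5 and 6 give \eqref{6.4}. As $\hat V$ vanishes on the graph of $b$, it follows that $b$ solves \eqref{6.3}. Next take $A=C$ and $\sigma=\tau_b$ in \eqref{5.6}. Since $U_C=\hat V=0$ on the closed set $D$, this reads $\hat V(\varphi)=J_{\tau_b}(\varphi)$, so $\tau_b$ is optimal. If $\varphi\in D$ then $\tau_b=0$. If $\varphi\in C$ then $\varPhi^N\le b(0)$ up to time $\tau_b$, while the drift of $\varPhi^N$ is at least $\lambda$. Hence $\lambda\,\EE_\varphi(\tau_b\wedge t)\le\EE_\varphi\varPhi^N_{\tau_b\wedge t}\le b(0)$ for all $t$, and $\tau_b$ even has a finite mean.

\smallskip

(ii) \emph{Uniqueness}. Let $a\in\cA$ solve \eqref{6.3} and put $U=U_{C_a}$. Thus $U$ vanishes on the graph of $a$. We apply \eqref{5.6} with $A=C_a$ and several choices of $\sigma$.

\smallskip

\emph{Step 1: $U=0$ outside $C_a$, and $U\ge\hat V$ on $S$.} Let $\varphi\notin C_a$ and let $\sigma$ be the first entry time of $\varPhi$ into the graph of $a$. By continuity of $a$ and of the paths, $\varPhi$ does not visit $C_a$ before $\sigma$. Both terms in \eqref{5.6} therefore vanish, and $U(\varphi)=0$. For arbitrary $\varphi$ let $\sigma$ be the first entry time into the closed set $S\setminus C_a$. Then \eqref{5.6} gives $U(\varphi)=J_\sigma(\varphi)\ge\hat V(\varphi)$.

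\smallskip

\emph{Step 2: $a\le b$.} Suppose not. By continuity $a(x)>b(x)$ at some $x\in(0,\infty)^{N-1}$. The point $\varphi=(x,a(x))$ has strictly positive coordinates and lies in $\text{int}\,D$. Moreover $L(\varphi)>L(x,b(x))\ge0$ because $p_N>0$. Let $\sigma$ be the first exit time from an open ball around $\varphi$ whose closure lies in $D\cap\{L>0\}$. On $D$ we have $U\ge\hat V=0$ by Step 1, so \eqref{5.6} yields
\[
0=U(\varphi)\ge\EE_\varphi\int_0^\sigma e^{-\lambda t}L(\varPhi_t)\,I(\varPhi_t\in C_a)\,dt.
\]
Since $L>0$ on the ball, this forces
\begin{equation} \label{6.6}
\PP_{\!\varphi}(\varPhi_t\in C_a,\ t<\sigma)=0\quad\text{for almost every } t>0.
\end{equation}
On the other hand, $a$ is decreasing, so $C_a$ contains every $\psi\in S$ with $\psi_i<\varphi_i$ for all $i$. By \eqref{3.6} the vector $(\varPhi_t-\varphi)/\sqrt t$ converges in law to $(\varphi_i\,m_i\cdot X_1)_{1\le i\le N}$ as $t\downarrow0$. Therefore
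\[
\liminf_{t\downarrow0}\,\PP_{\!\varphi}(\varPhi_t\in C_a)\ge\PP\big(m_i\cdot X_1<0\ \text{ for all } i\big)>0,
\]
where the last inequality holds because these conditions on $X_1$ define an open set containing $-v$. As $\PP_{\!\varphi}(\sigma\le t)\to0$ when $t\downarrow0$, this contradicts \eqref{6.6}.

\smallskip

\emph{Step 3: $a\ge b$.} We have $C_a\subseteq C$ by Step 2, and $L\ge0$ outside $C_a$ because $a\in\cA$. Comparing the integrands in \eqref{5.5} gives $\hat V=U_C\ge U$. In particular $\hat V\ge0$ on the graph of $a$. So this graph lies in $D$, which means that $a\ge b$. \hfill$\square$

\medskip

3.\ We can now read off Corollary 11 of \cite{EMP}.

\medskip

\textbf{Corollary 8.} \emph{Let $\pi\in[0,1)$, and compute $\varPhi$ from the observed path by \eqref{2.4} with $\varphi_i=\pi/(1-\pi)$ for all $i$. Then $\tau_b$ is optimal in \eqref{2.3}, and
\begin{equation} \label{6.7}
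V(\pi)=(1-\pi)\Big[1+c\,\hat V\Big(\frac{\pi}{1-\pi},\ldots,\frac{\pi}{1-\pi}\Big)\Big]
\end{equation}
with $b$ and $\hat V$ determined by \eqref{6.3} and \eqref{6.4}. For $\pi=1$ it is optimal to stop at once, and $V(1)=0$.}

\medskip

\textbf{Proof.} For $\pi<1$ combine Proposition 1 with Theorem 7. For $\pi=1$ we have $\theta=0$, so $\tau=0$ costs nothing. \hfill$\square$

\medskip

4.\ The two remarks below relate the proof to \cite{EMP}. Neither is used above.

\medskip

\textbf{Remark 9.} Smooth fit at a point $\varphi\in\partial C\cap(0,\infty)^N$ is a consequence of \eqref{5.1}. Let $q$ be a supergradient of $\hat V$ at $\varphi$. Then $q\ge0$ and $-\hat V(\psi)\ge(q\cdot(\psi-\varphi))^-$ for all $\psi\in S$. With $w=\sum_iq_i\varphi_im_i$ we get from \eqref{3.6} that $h\,g_h(\varphi)\ge\sqrt h\;\EE(w\cdot X_1)^--O(h)$. By \eqref{5.1} this forces $w=0$, and then $q=0$ by \eqref{2.2}. Thus $\hat V$ is differentiable at $\varphi$ with zero gradient.

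\medskip

\textbf{Remark 10.} The kernel $K_b$ is defined in \cite[(8.2)]{EMP} by the expectation \eqref{6.2} and is then rewritten using a density of $\varPhi_t$. This density also exists for a simple reason. By the Bouleau--Hirsch criterion \cite[Theorem 2.1.2]{Nu}, a random vector with components in $\mathbb D^{1,2}$ has a density if their Malliavin derivatives are almost surely linearly independent. For $t>0$ the derivative of $\varPhi_t^i$ at time $s\le t$ is $m_i\,e^{\lambda t}Z_t^i\big(\varphi_i+\lambda\int_0^se^{-\lambda u}\,du/Z_u^i\big)$. Take a linear relation between these functions of $s$, form its scalar product with $v$, and differentiate in $s$. The result is a linear relation between $1/Z^1,\ldots,1/Z^N$ on $[0,t]$, so that $\det(1/Z^i_{jt/N})_{i,j=1}^N=0$. Because the $m_i$ are distinct, this determinant is a combination, with non-zero coefficients, of $N!$ distinct exponentials in the non-degenerate Gaussian vector $(X_{jt/N})_{1\le j\le N}$. It is thus a non-zero analytic function of that vector and vanishes with probability zero.

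\section{General case}

In this section we drop the assumption that the number of drifting coordinates is known. Let $G_1,\ldots,G_N$ be any non-empty subsets of $\{1,\ldots,n\}$, and let the coordinates in $G_i$ acquire the drift $\mu$ with probability $p_i$. This is the model \eqref{2.1} with $m_i=\mu\,1_{G_i}$. Listing only the sets with $p_i>0$ gives the problem of minimal dimension treated in \cite[Section 9]{EMP}. The next statement contains Corollary 13 of that paper.

\medskip

\textbf{Corollary 11.} \emph{Theorem 7 and Corollary 8 hold for any drift vectors $m_1,\ldots,m_N$ satisfying \eqref{2.2}, and in particular for $m_i=\mu\,1_{G_i}$.}

\medskip

\textbf{Proof.} Their proofs use no property of the drifts other than \eqref{2.2}. For $m_i=\mu\,1_{G_i}$ the vector $v$ given after \eqref{2.2} satisfies $m_i\cdot v=|\mu|\,|G_i|/\sqrt n>0$. \hfill$\square$

\end{document}
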